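\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Proposition}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Half}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textit{SLE} curves and bridge points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

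\begin{abstract}
We prove that $SLE_\kappa$ has local bridge points, at which it crosses a line without recrossing, if and only if $\kappa<6$. In the half-plane it meets some horizontal line of positive height exactly once if and only if $\kappa<4$. The proof uses a correlation inequality for the two strands of the curve at a point.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Dvoretzky, Erd\H os and Kakutani \cite{DEK} proved that linear Brownian motion has no times of increase. Thus a planar Brownian path never passes from one side of a horizontal line to the other without recrossing it. Bass and Burdzy \cite{BB} extended this to all directions at once. Self-avoiding walks behave differently: Kesten \cite{Kesten} decomposed them into bridges at the levels that they cross only once.

Alberts and Duminil-Copin \cite{ADC} found the continuum version of this decomposition for $SLE_{8/3}$ and showed that its bridge points have dimension $3/4$. Their proof uses the restriction property, which singles out $\kappa=8/3$. Since adding Brownian loops to $SLE_\kappa$ gives a restriction hull \cite{LSW}, it also yields the lower bound $3-6/\kappa$ for $2<\kappa<8/3$. As far as we know, the existence of bridge points has remained open for the other values of $\kappa<8$. Results on the size of the whole curve, from its dimension \cite{Beffara} to its exact Hausdorff measure \cite{OAI,Zhan26}, do not detect this exceptional set.

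In this paper we decide existence for every $\kappa$. One step has an analogue in the construction of the natural parametrization by Lawler and Zhou \cite{LZ}. They do not compute the two-point Green's function. They prove the correlation inequality $G(z,w)\ge c\,G(z)G(w)$, working with a curve aimed at a point and run in radial time, and deduce a second moment bound. We also use a correlation inequality, with the two \emph{strands} at one point in place of two points.

Here is why $6$ appears. Each height has one first passage point, so the probability of coming within $\eps$ of $z$ before reaching the height of $z$ is about $\eps$. The same holds for the reversed curve. If the two strands were independent, an approximate bridge point would have probability $\eps^2$, which is the borderline for existence. We show that the strands are positively correlated by a power of $\eps$ when $\kappa<6$, and negatively correlated when $\kappa>6$. The counting step is the one that gives the universal half-plane exponents of percolation \cite{Werner}.

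\subsection{Notation}

Unless stated otherwise $0<\kappa<8$, and constants $c,C$ may depend on $\kappa$. Set
\[
h=\frac{6-\kappa}{2\kappa},\qquad \tilde h=\frac{\kappa-2}{4}\,h,\qquad \cc=(3\kappa-8)h .
\]
We write $B(z,r)$ for an open disk and $dA$ for area. A \emph{domain} is simply connected with locally connected boundary, and boundary points are prime ends. Let $\Prob_{G,a,x}$ be the law of $SLE_\kappa$ in $G$ from $a$ to $x$. It is chordal if $x\in\partial G$ and radial if $x\in G$. Let $H_G$ be the Poisson kernel, or the boundary Poisson kernel, and let $\rad_G$ be the conformal radius. Put
\[
\Psi_G(a,x)=H_G(a,x)^h\quad(x\in\partial G),\qquad
\Psi_G(a,x)=\rad_G(x)^{-\tilde h}H_G(x,a)^h\quad(x\in G).
\]
At a rough boundary point we only use ratios in which the local coordinate cancels. Let $m_G(K,K')$ be the Brownian loop measure of the loops in $G$ that meet both $K$ and $K'$.

In $\Half$ we use $\partial_tg_t=2/(g_t-U_t)$ with $U=\sqrt\kappa B$, and $f_t=g_t^{-1}(\cdot+U_t)$. In $\Disk$ we use
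\[
\partial_tg_t=g_t\,\frac{e^{i\xi_t}+g_t}{e^{i\xi_t}-g_t},\qquad \xi_t=x+\sqrt\kappa B_t ,
\]
and denote this law by $\nu^x$ and the closed hull by $K_t$. For $0<\beta<\pi/2$ let
\[
S_\beta=\{re^{i\theta}: r\ge0,\ |\theta|\le\beta\},\qquad V_\beta=iS_\beta .
\]

\begin{definition}
Let $\gamma$ be chordal $SLE_\kappa$ in $\Half$, and let $z=\gamma(t)\in\Half$ be visited only once.
\begin{itemize}
\item $z$ is a \emph{local bridge point} in direction $\theta$ if $\Im[e^{-i\theta}(\gamma(u)-z)]$ has the sign of $u-t$ for all $u\neq t$ near $t$.
\item $z$ is a \emph{$(\beta,\theta)$-cone point} if $\gamma(u)-z\in\operatorname{sign}(u-t)\,e^{i\theta}V_\beta$ for all such $u$.
\item $z$ is a \emph{global bridge point} if the horizontal line through $z$ meets $\gamma$ only at $z$. This is the notion of \cite{ADC}.
\end{itemize}
\end{definition}

\subsection{Review of known results}

Chordal $SLE_\kappa$ is a continuous transient curve \cite{RS}. Given $(G,a,b)$ and a closed disk in $G$, let $\gamma^1$ be the curve and $\gamma^2$ its reversal, each stopped on first hitting the disk. We call them the \emph{strands}, denote their tips by $p_1,p_2$, and call the rest of $\gamma$ the \emph{middle piece}.

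\begin{known}[\cite{Zhan,MS}]\label{A}
The reversal of chordal $SLE_\kappa$ is chordal $SLE_\kappa$. Hence, given $\gamma^1$, the strand $\gamma^2$ is a stopped $SLE_\kappa$ from $b$ to $p_1$ in the slit domain. Given both strands, the middle piece is $SLE_\kappa$ from $p_1$ to $p_2$ in the remaining domain.
\end{known}

\begin{known}[\cite{LSW,SW,Lpart}]\label{B}
Let $G'\subset G$ agree near $a$, and let $x,x'$ be targets for $G,G'$. Stop the curve at a stopping time, with hull $K$ and tip $p$. On the event that $K$ stays away from $G\setminus G'$ and has not cut off either target, the two laws are equivalent and
\begin{equation}\label{RN}
\frac{d\Prob_{G',a,x'}}{d\Prob_{G,a,x}}
=e^{\frac{\cc}2 m_G(K,G\setminus G')}\,
\frac{\Psi_{G'\setminus K}(p,x')}{\Psi_{G'}(a,x')}\,
\frac{\Psi_G(a,x)}{\Psi_{G\setminus K}(p,x)} .
\end{equation}
If $G=\Half$ and $\Phi_t$ maps $g_t(G'\setminus K_t)$ conformally onto $\Half$, then
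\begin{equation}\label{schw}
\partial_t\,m_\Half(K_t,\Half\setminus G')=-\tfrac13\,\mathcal S\Phi_t(U_t),
\end{equation}
where $\mathcal S$ is the Schwarzian derivative.
\end{known}

\begin{known}[\cite{AK,LZ,RZ}]\label{C}
For chordal $SLE_\kappa$ in $\Half$ and $z\in\overline\Half\setminus\{0\}$,
\[
\Prob\{\dist(z,\gamma)\le r\}\le C(r/|z|)^{1-\kappa/8}.
\]
For real $z$ the exponent can be replaced by $8/\kappa-1$. In a general domain the probability is at most $C(r/\dist(z,\partial G))^{1-\kappa/8}$.
\end{known}

The next statement is a special case of Condition G2 of Kemppainen and Smirnov, which they verify for $SLE_\kappa$ with $\kappa<8$.

\begin{known}[\cite{KS}]\label{D}
There is $M=M(\kappa)>1$ with the following property. Let $G$ be bounded and suppose $\partial B(z,r)\not\subset G$. If $a$ and $b$ are joined by a crosscut that avoids the annulus $\{r\le|w-z|\le Mr\}$, then $SLE_\kappa$ from $a$ to $b$ crosses the annulus with probability at most $1/2$.
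\end{known}

\begin{known}[{\cite[Section 9]{LSW}}]\label{E}
There is a Brownian motion in $\overline\Half$, started at $0$ and obliquely reflected on $\R$, with the following property. For every polygonal crosscut separating $0$ from $\infty$, its filled hull on hitting the crosscut has the same law as that of chordal $SLE_6$.
\end{known}

We also use the \emph{support property} that underlies the $L$-shape estimate of \cite{LZ}. The driving function is uniformly close to a given continuous function with positive probability. As the driving functions converge, the maps $g_t$ converge uniformly on sets at positive distance from the limiting hull \cite[Section 4.7]{Lbook}.

\subsection{Bridge probabilities}

Fix $\beta<\pi/2$, write $V=V_\beta$, and let $V^\eps$ be the closed $\eps$-neighborhood of $V$. Let $E(z;\eps,r)$ be the event that $\gamma$ visits $\overline B(z,r)$, first at time $\sigma$ and last at time $\lambda$, and that for some \emph{splitting time} $t\in[\sigma,\lambda]$,
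\[
\gamma[\sigma,t]\subset z-V^\eps,\qquad \gamma[t,\lambda]\subset z+V^\eps .
\]
Then $|\gamma(t)-z|\le\eps/\cos\beta$. So the event implies $E(z;\eps,r')$ whenever $\eps/\cos\beta\le r'\le r$. Define the nondecreasing function
\[
q(\eps)=\sup_{G,a,b}\int_{B(0,1)}\Prob_{G,a,b}[E(z;\eps,1)]\,dA(z),
\]
where the supremum is over bounded domains $G\supset B(0,3)$. By scaling, for bounded $G\supset B(x,3r)$,
\begin{equation}\label{scale}
\int_{B(x,r)}\Prob_{G,a,b}[E(z;\eps,r)]\,dA(z)\le r^2q(\eps/r).
\end{equation}

For nonexistence we need another event. Suppose $B(z,2r)\subset G$ and stop the strands at $\overline B(z,r)$. Call them \emph{$\delta$-separated} if they are disjoint, $B(z,r)$ lies in the remaining domain, and
\[
\dist(p_1,\gamma^2)\ge\delta r,\qquad \dist(p_2,\gamma^1)\ge\delta r .
\]
Let $F(z,r,\delta)$ be the event that they are $\delta$-separated, $\Im\gamma^1\le\Im z+r/8$ and $\Im\gamma^2\ge\Im z-r/8$. Finally, put
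\[
s_\kappa=\begin{cases}
\dfrac{14-\kappa-2\sqrt{\kappa^2-6\kappa+16}}{8},&0<\kappa\le 8/3,\\[8pt]
\dfrac{6-\kappa}{2\kappa},&8/3<\kappa<6 .
\end{cases}
\]
The following estimates are the technical content of the paper.

\begin{lemma}\label{main}\leavevmode
\begin{enumerate}
\item[(i)] If $\kappa<6$ and $s<s_\kappa$, there are $\beta<\pi/2$ and $c>0$ such that $q(\eps)\ge c\,\eps^{2-s}$ for $\eps\le1$.
\item[(ii)] For every $\beta$ there are $C,\delta_0$ such that, for bounded $G\supset B(0,3)$ and $C\eps\le\delta\le\delta_0$,
\[
\iint_{\substack{z,w\in B(0,1)\\ \delta\le|z-w|\le2\delta}}
\Prob[E(z;\eps,1)\cap E(w;\eps,1)]\,dA(z)\,dA(w)
\le C\delta^2\,q(C\delta)\,q(C\eps/\delta)^2 .
\]
\item[(iii)] Let $6<\kappa<8$. Fix $(G,a,b)$, a compact set $Q\subset G$ and $\delta>0$. Then $\Prob[F(z,r,\delta)]\le Cr^{2-h}$ for all $z\in Q$ and all small $r$.
\end{enumerate}
\end{lemma}

\subsection{The main theorems}

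\begin{theorem}\label{T1}
Let $\gamma$ be chordal $SLE_\kappa$ in $\Half$, with any $\kappa>0$.
\begin{enumerate}
\item[(a)] If $\kappa<6$, then almost surely, for all $\theta$ simultaneously, the local bridge points in direction $\theta$ have Hausdorff dimension at least $s_\kappa>0$.
\item[(b)] If $\kappa\ge6$, then for each $\theta$ there are almost surely no local bridge points in direction $\theta$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
If $\kappa<4$, the global bridge points almost surely have Hausdorff dimension at least $s_\kappa$. If $\kappa\ge4$, there are almost surely none.
\end{theorem}

\begin{remark}
We have $s_\kappa\ge3/4$ for $\kappa\le8/3$, and $s_{8/3}=3/4$ is the value found in \cite{ADC}. We do not determine the exact dimension for other $\kappa<6$. Part (b) does not address random directions, or times of increase at which the curve is at a double point.
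\end{remark}

\begin{proof}[Proof of Theorem \ref{T1}(a) given Lemma \ref{main}]
Fix $0<s<s'<s_\kappa$, take $\beta$ from (i) for $s'$, and let $\eta=(s'-s)/4$.

\emph{Choice of scales.} Let
\[
\zeta=\liminf_{\eps\to0}\frac{\log q(\eps)}{\log\eps}\le2-s'.
\]
Then $q(\delta)\le C\delta^{\zeta-\eta}$ for bounded $\delta$, and the sequence $2^{j(\zeta+\eta)}q(2^{-j})$ is unbounded. Let $\eps_n\to0$ be the dyadic scales at which this sequence sets a record. Then
\[
q(\eps_n)\ge c\,\eps_n^{\zeta+\eta},\qquad q(L\eps_n)\le CL^{\zeta+\eta}q(\eps_n)\quad(L\ge1).
\]
Choose $(G_n,a_n,b_n)$ attaining at least half of $q(\eps_n)$. Choose $D_n\subset B(0,1)$, of diameter at most $\delta_0$, that carries a fixed fraction of the integral. Define
\[
\mu_n(dz)=q(\eps_n)^{-1}\,1_{D_n}(z)\,1_{E(z;\eps_n,1)}\,dA(z).
\]
Its expected mass is at least $c$. By (ii), the pairs at distance about $\delta\ge C\eps_n$ contribute at most $C\delta^{2-\zeta-3\eta-s}\le C\delta^{\eta}$ to the expected energy $\E\iint|z-w|^{-s}d\mu_nd\mu_n$. Closer pairs contribute at most $C\eps_n^{2-s}/q(\eps_n)\le C$. So the expected energy is bounded, and hence so is the second moment of the mass. By the Paley--Zygmund and Markov inequalities, with probability at least some $p>0$ the mass of $\mu_n$ is at least $c$ and its energy is at most $C$.

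\emph{The limit.} Let $\varphi_n$ map $(G_n,a_n,b_n)$ to $(\Half,0,\infty)$, with $|\varphi_n(0)|=1$. Realize the curves as $\varphi_n^{-1}(\gamma)$ for a single $\gamma$. With probability at least $p$, $\gamma$ hits $\varphi_n(B(0,2))$, which lies within $C|\varphi_n'(0)|$ of $\varphi_n(0)$. Proposition \ref{C} therefore gives $|\varphi_n'(0)|\ge c$. Along a subsequence, $\varphi_n$ converges on $B(0,3)$ to a univalent map $\varphi$ into $\Half$.

With probability at least $p$, the mass and energy bounds hold for infinitely many $n$. A weak limit $\mu$ along these $n$ is nonzero and has finite energy, so its support has dimension at least $s$. Each $z$ in the support is a limit of points $z_n$ for which $E(z_n;\eps_n,1)$ holds. By transience the splitting times are bounded, and we may assume that they converge to some $t$. Then $\gamma(t)=\varphi(z)$, and inside $\varphi(B(z,1/2))$ the past $\gamma[0,t]$ lies in $\varphi(z-V)$ and the future $\gamma[t,\infty)$ lies in $\varphi(z+V)$.

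Only countably many of these points are visited more than once. Indeed, suppose $\varphi(z)$ is visited before $t$, and take a rational $u$ between that visit and $t$. The last visit to $\varphi(z)$ belongs to the set $\{u'\ge u:\gamma(u')\in\gamma[0,u]\}$ and is isolated in it from the right. A set of reals has only countably many such elements. Visits after $t$ are treated symmetrically.

Fix $\beta<\beta'<\beta''<\pi/2$. Cover $\varphi(\overline B(0,1))$ by finitely many small disks. We obtain $\theta_0$ and a disk $B_0$, with closure in $\Half$ and subtending as small an angle as we please, such that with positive probability the $(\beta',\theta_0)$-cone points in $B_0$ have dimension at least $s$. By scaling, the same holds for $\rho B_0$ for every $\rho>0$.

\emph{Other directions.} Let $\Gamma$ be a smooth simple curve from $0$ that ends in a line segment, and let $u$ be its capacity time. Its centered inverse Loewner map satisfies $f_\Gamma(w)=f_\Gamma(0)+\omega w^2+O(w^3)$, and we can prescribe $\arg\omega$ by choosing the direction of the segment. Given $\theta$, we can therefore choose $\Gamma$ and $\rho$ so that $\arg f_\Gamma'$ is close to $\theta-\theta_0$ on $\rho B_0$. By the support property, $f_u$ has this property with positive probability. The Markov property at time $u$ shows that, with positive probability, the $(\beta'',\theta)$-cone points have dimension at least $s$.

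This event is scale invariant, so it has probability one. A $(\beta'',\theta)$-cone point is a local bridge point in every direction within $\pi/2-\beta''$ of $\theta$. Finitely many $\theta$ thus cover all directions. Now let $s\uparrow s_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b) given Lemma \ref{main}]
For $\kappa\ge8$ the curve covers $\Half$, whereas a local bridge point is isolated in the intersection of $\gamma$ with a line. Let $6\le\kappa<8$. A local bridge point lies in a rational disk whose middle piece is entirely split by the line. By Proposition \ref{A} and a rotation, it suffices to show the following for every $(G,a,b)$. Almost surely there is no $z_0=\gamma(t)\in G$ such that $\Im\gamma<\Im z_0$ at all times before $t$ and $\Im\gamma>\Im z_0$ at all times after $t$.

\emph{The case $\kappa>6$.} Fix a compact $Q\subset G$ and let $r_k=4^{-k}$. Call $k$ \emph{bad} for $z$ if the curve hits one of the disks $B(z\pm r_k,\delta r_k)$ before $\overline B(z,r_k/2)$. Given the curve up to hitting $\overline B(z,2r_k)$, this has probability at most $C\delta^{1-\kappa/8}$ by Proposition \ref{C}. It is decided by the time the curve hits $\overline B(z,2r_{k+1})$. Hence the probability that every $k\in[n,2n]$ is bad for $\gamma$ or for its reversal is at most $2^{n+2}(C\delta^{1-\kappa/8})^{n/2}$.

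Let $\mathcal G_k$ be the points of a square grid of mesh $\delta r_k/20$ that lie near $Q$. Fix $\delta$ so small that the last bound times $\#\mathcal G_{2n}$ is summable. Then almost surely, for all large $n$, each $z\in\mathcal G_{2n}$ has some $k\in[n,2n]$ that is bad in neither direction.

Suppose $z_0\in Q$ is as above. Let $z\in\mathcal G_{2n}$ be nearest to $z_0$, take such a $k$, and let $z'\in\mathcal G_k$ be nearest to $z_0$. The strands stopped at $\overline B(z',r_k)$ lie on opposite sides of the line through $z_0$. Their tips are outside $B(z\pm r_k,\delta r_k)$, and so are at distance at least $\delta r_k/2$ from the line. Thus $F(z',r_k,\delta/2)$ holds, and this happens for infinitely many $k$. But by (iii),
\[
\sum_k\sum_{z'\in\mathcal G_k}\Prob[F(z',r_k,\delta/2)]\le C\sum_k r_k^{-h}<\infty,
\]
because $h<0$. So almost surely there is no such $z_0$.

\emph{The case $\kappa=6$.} Suppose $z_0=\gamma(t)$ is as above. Let $B$ be a small disk about $z_0$, let $B^+$ be its open upper half, and let $\Sigma=\partial B^+\setminus\{z_0\}$. The set $B^+\cup\Sigma$ is connected, misses $\gamma[0,t]$ and meets the future. So it lies in the remaining domain at time $t$, and a fixed path in that domain joins $\Sigma$ to $b$. For $\tau>t$ close to $t$, the curve $\gamma[t,\tau]$ misses $\Sigma$ and this path. The filled hull at time $\tau$ then misses $\Sigma$ and meets $B^+$. After mapping to $\Half$, we can take $\tau$ to be the hitting time of a polygonal crosscut with rational vertices.

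By Proposition \ref{E}, it is enough to show that the filled hull of the reflected Brownian path $W$, mapped to $G$, has this property with probability zero. If it has the property, then $W$ itself enters $B^+$ and misses $\Sigma$. Between its last preceding visit to $\partial B$ and a time in $B^+$, it crosses a horizontal line and meets that line at only one point. Inside $G$, however, $W$ is a time-changed planar Brownian motion. Almost surely, on every time interval, each level strictly between the extremes of its imaginary part has a level set of dimension at least $1/2$, by positivity and H\"older continuity of local time. By Kaufman's theorem the image of this set has dimension at least $1$; see \cite{MP}. So it is not a single point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} given Lemma \ref{main}]
For $\kappa\ge4$, the function $\Im\gamma$ is unbounded and $\liminf_{t\to\infty}\Im\gamma(t)=0$. This follows from \cite{RS} for $\kappa>4$ and from the integral test of \cite{SZ} for $\kappa=4$. Hence there are no global bridge points.

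Let $\kappa<4$ and $s<s_\kappa$. By scale invariance it suffices to obtain dimension greater than $s$ with positive probability. Say that an arc is \emph{good} if it contains a compact set $\mathcal Z$, of dimension greater than $s$ and not containing its endpoints, such that each $z\in\mathcal Z$ splits it into a first part in $z-V$ and a second part in $z+V$.

The proof of Theorem \ref{T1}(a) and countable stability of dimension give $\beta<\pi/2$ and deterministic times $u_0<u_1<u_2$ for which the following has positive probability. The arc $\gamma[u_0,u_2]$ is good with $\mathcal Z\subset\gamma(u_1,u_2)$, and
\[
\min_{[u_0,u_1]}\Im\gamma<\min_{[u_1,u_2]}\Im\gamma .
\]
Given $\gamma[0,u_1]$, let $\Gamma$ be the segment from $0$ to a lowest point of $\gamma[u_0,u_1]$, followed by $\gamma$ up to time $u_1$. On our event $\gamma[u_1,u_2]$ avoids the segment. Apply Proposition \ref{B} twice, through the component of $\Half\setminus(\Gamma\cup\gamma[0,u_1])$ at the tip. We obtain a deterministic simple curve $\Gamma$ and a time $\tilde u$ such that, for an $SLE_\kappa$ curve $\tilde\gamma$ in $\Half$, with positive probability $f_\Gamma(\tilde\gamma[0,\tilde u])$ is good and $\mathcal Z$ lies strictly above $\Gamma$.

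Fix such a $\tilde\gamma$ and a height $y'$ strictly between $\Gamma$ and $\mathcal Z$. Let $u$ be the capacity time of $\Gamma$, and suppose that the driving function of $\gamma$ on $[0,u]$ is close enough to that of $\Gamma$. Then $\gamma[0,u]$ stays below $y'$, and $f_u^{-1}$ is uniformly close to $f_\Gamma^{-1}$ on $\{\Im w\ge y'\}$. So a fixed initial part of $f_u(\tilde\gamma)$ also stays below $y'$. Near the rest of the arc, $f_u\circ f_\Gamma^{-1}$ has all its difference quotients close to $1$, and so it only widens the cones slightly. By the Markov and support properties, with positive probability the arc $\gamma[0,u+\tilde u]$ has a compact set of global bridge points of dimension greater than $s$.

Let $y$ be the largest height in this set. It remains to keep the future above $y$. The tip is joined to $\infty$ by a path in the slit domain that stays above $y$ and is eventually vertical. With positive probability the curve follows this path, staying above $y$, until it first reaches a large height $R$, at a time $T$. Apply Lemma \ref{sep} below to the segment $[\gamma(T)+iR,\gamma(T)]$ and each of the two components of the remaining domain below height $y$. It shows that $g_T-U_T$ maps these components into $\{\Im w\le y,\ |w|\ge cR\}$. By Proposition \ref{C}, the rest of the curve hits this set with probability at most $C_y\sum_{n\ge cR}n^{1-8/\kappa}$. Since $\kappa<4$, this is less than $1$ for large $R$.
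\end{proof}

\subsection{Outline of the paper}

Section \ref{S2} compares the two strands with two independent curves and estimates each of those curves. The comparison is with radial $SLE$ when $\kappa>8/3$, and with $SLE$ in a half-disk when $\kappa\le8/3$. Section \ref{S3} deduces Lemma \ref{main}.

\section{Two strands aimed at a point}\label{S2}

\subsection{Deterministic estimates}

The first lemma is the reflection principle of J\o rgensen and Minda \cite{Jor,Minda}. In particular, it says that a disk contained in $G$ is hyperbolically convex in $G$.

\begin{lemma}\label{refl}
Let $B$ be a disk or half-plane such that reflection in $\partial B$ maps $G\setminus\overline B$ into $G$. Let $z\in G\cap\partial B$, and let $n$ be the inner normal of $B$ at $z$. If $g:G\to\Disk$ is conformal with $g(z)=0$ and $g'(z)>0$, then $\Re[\bar n g(w)]>0$ for all $w\in G\cap B$.
\end{lemma}

\begin{proof}
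Let $\mathcal G$ be the Green's function of $G$, extended by zero, and let $*$ denote the reflection. The function $\zeta\mapsto\mathcal G(w,\zeta)-\mathcal G(w,\zeta^*)$ is superharmonic in $G\cap B$ and vanishes on its boundary, so it is nonnegative. Its derivative at $z$ in the direction $n$ is
\[
2g'(z)(|g(w)|^{-2}-1)\Re[\bar ng(w)].
\]
The open mapping theorem makes the resulting inequality strict.
\end{proof}

\begin{lemma}\label{sector}
Consider a radial Loewner chain in $\Disk$ and let $\beta<\pi/2$.
\begin{enumerate}
\item[(a)] If $|\xi|\le\beta$ on $[0,t]$, then $K_t\subset S_\beta$.
\item[(b)] If $K_t\subset S_\beta$, and the hull generated by $\xi$ on $[t,t']$ lies in $S_\beta$, then $K_{t'}\subset S_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $\partial_t\arg g_t$ has the sign of $\sin(\arg g_t-\xi_t)$. So under the assumption of (a), the flow preserves $\Disk\setminus S_{\beta'}$ for each $\beta'\in(\beta,\pi/2)$. For (b), note that $\Disk\setminus S_\beta$ is a union of two open half-disks. By Lemma \ref{refl}, $g_t$ maps each of them into itself.
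\end{proof}

\begin{lemma}\label{sep}
Let $g:G\to\Disk$ be conformal with $g(z)=0$. Let $I$ be an arc in $G$ from $z$ to a boundary point, and let $L\subset\overline G$ be connected. Suppose that
\[
\diam I\le r,\qquad \dist(I,L)\ge\delta r,\qquad \diam g(L)\ge\delta .
\]
Then $\dist(g(I),g(L))\ge c(\delta)>0$.
\end{lemma}

\begin{proof}
The Euclidean metric on the $\delta r$-neighborhood of $I$ shows that the extremal distance between $I$ and $L$ is at least $\delta^2/(\pi(1+\delta)^2)$. Suppose that the images are at distance $d\ll\delta$. Then both cross all the circles of radii between $2d$ and $\delta/3$ about some point, so their extremal distance is at most $C/\log(\delta/d)$.
\end{proof}

In the applications in this section, $L$ contains a point at bounded hyperbolic distance from $z$, and a point whose image is on or near $\partial\Disk$. This gives the condition on $\diam g(L)$.

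\subsection{The correlation inequality}

\begin{proposition}\label{corr}
Fix $(G,a,b)$, a compact set $Q\subset G$ and $\delta>0$. Let $z\in Q$ with $B(z,2r)\subset G$, let $z_1,z_2\in\overline B(z,r/2)$, and put $\nu_1=\Prob_{G,a,z_1}$, $\nu_2=\Prob_{G,b,z_2}$. Let $A$ be a set of $\delta$-separated pairs of strands stopped at $\overline B(z,r)$. Then
\begin{align*}
\Prob_{G,a,b}(A)&\ge c\,r^{2\tilde h}\,(\nu_1\otimes\nu_2)(A)&&\text{if }8/3\le\kappa\le6,\\
\Prob_{G,a,b}(A)&\le C\,r^{2\tilde h}\,(\nu_1\otimes\nu_2)(A)&&\text{if }6\le\kappa<8 .
\end{align*}
For $G=\Disk$ and $z=0$, the constants are uniform when $|a-b|$ is bounded below.
\end{proposition}

\begin{proof}
Let $G_j$ be the component of $G\setminus\gamma^j$ containing $z$, and let $G_{12}$ be the component after both strands are removed. Apply \eqref{RN} to $\gamma^1$. Then apply it to $\gamma^2$ given $\gamma^1$, using Proposition \ref{A}. The factor $\Psi_{G_1}(p_1,b)$ cancels, and on $A$ we get
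\[
\frac{d\Prob_{G,a,b}}{d(\nu_1\otimes\nu_2)}
=\frac{\Psi_G(a,z_1)\Psi_G(b,z_2)}{\Psi_G(a,b)}\;
e^{\frac\cc2m_G(\gamma^1,\gamma^2)}\;
\frac{\Psi_{G_{12}}(p_1,p_2)}{\Psi_{G_1}(p_1,z_1)\Psi_{G_2}(p_2,z_2)} .
\]
By the Koebe and Harnack inequalities, this is comparable to
\[
r^{2\tilde h}\,e^{\frac\cc2m_G(\gamma^1,\gamma^2)}J^h,\qquad
J=\frac{H_{G_{12}}(p_1,p_2)}{H_{G_1}(z,p_1)H_{G_2}(z,p_2)} .
\]
In the first range $\cc,h\ge0$, and in the second $\cc,h\le0$. So both claims follow once we show that $J\ge c$.

The explicit kernels in $\Disk$ give, in any domain,
\begin{equation}\label{kern}
H(p_1,p_2)\ge c\,H(z,p_1)H(z,p_2).
\end{equation}
Apply Lemma \ref{sep} in $G_1$ with $I=[z,p_1]$ and $L=\gamma^2$. It shows that $g(G_{12})$ contains the $c$-neighborhood in $\Disk$ of an arc from $0$ to $g(p_1)$. A Harnack chain then gives $H_{G_{12}}(z,p_1)\ge cH_{G_1}(z,p_1)$. The same holds for $p_2$, and hence $J\ge c$.
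\end{proof}

When $\kappa<8/3$ the loop term has the wrong sign. We factor it by reflection positivity. Let $\ell=(-1,1)$, and let $D^1,D^2$ be the lower and upper halves of $\Disk$. For $K$ contained in one half, let $\bar K$ be its complex conjugate and put
\[
m^*(K)=m_\Disk(K\cup\bar K,\ell).
\]

\begin{proposition}\label{corr2}
Let $\kappa\le8/3$, and let $a,b\in\partial\Disk$ be near $-i,i$ respectively. Put $\mathbb Q_1=\Prob_{D^1,a,0}$ and $\mathbb Q_2=\Prob_{D^2,b,0}$. Stop the curves at $\overline B(0,\eps)$, and let $A_j$ be a set of curves in $D^j$ that stay away from $\overline\ell$. Then
\[
\Prob_{\Disk,a,b}\{\gamma^1\in A_1,\ \gamma^2\in A_2\}\ge
c\,\eps^{2h}\prod_{j=1}^2\E_{\mathbb Q_j}\big[e^{-\frac\cc4m^*(\gamma^j)};A_j\big].
\]
\end{proposition}

\begin{proof}
Apply \eqref{RN} to the inclusions $D^1\subset\Disk$ and $D^2\subset\Disk\setminus\gamma^1$. The two loop terms add up to $m_\Disk(\gamma^1\cup\gamma^2,\ell)$. So the density with respect to $\mathbb Q_1\otimes\mathbb Q_2$ is comparable to
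\[
e^{-\frac\cc2m_\Disk(\gamma^1\cup\gamma^2,\ell)}
\left[\frac{H_{G_{12}}(p_1,p_2)}{H_{D^1\setminus\gamma^1}(p_1,0)\,H_{D^2\setminus\gamma^2}(p_2,0)}\right]^h .
\]
The Harnack inequality, monotonicity in the domain and a gradient estimate on $\ell$ give
\[
H_{G_{12}}(0,p_2)\ge cH_{D^2\setminus\gamma^2}(i\eps/2,p_2)\ge c\,\eps\,H_{D^2\setminus\gamma^2}(0,p_2),
\]
and likewise for $p_1$. By \eqref{kern}, the bracket is at least $c\,\eps^2$. Since $\cc\le0$, it remains to prove that
\begin{equation}\label{RP}
m_\Disk(\gamma^1\cup\gamma^2,\ell)\ge\tfrac12\big[m^*(\gamma^1)+m^*(\gamma^2)\big].
\end{equation}

Consider simple random walk on a fine square lattice in $\Disk$ that contains the real axis. Let $P_K$ be the transition matrix of the walk observed on $\ell$ and killed on $K$ and on leaving $\Disk$. The matrix $I-P_K$ is symmetric and positive definite. The random walk loops that meet both $K$ and $\ell$ have total mass
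\[
\log\det(I-P_K)-\log\det(I-P_\emptyset).
\]
An excursion from $\ell$ stays in one half of the disk. So if $K^j\subset D^j$, then
\[
P_{K^1\cup K^2}=\tfrac12\big(P_{K^1\cup\bar K^1}+P_{K^2\cup\bar K^2}\big).
\]
Concavity of $\log\det$ gives the lattice version of \eqref{RP}. Take $K^j$ to be a small neighborhood of $\gamma^j$. All the loops that are counted have diameter bounded below, so their masses converge to the Brownian ones as the mesh tends to zero \cite{LTF}. Then shrink the neighborhoods.
\end{proof}

\subsection{The one-strand estimates}

\begin{proposition}\label{low}
Let $8/3\le\kappa<6$ and $\alpha>\alpha_0:=1-\tilde h-h/2$. There are $\beta<\pi/2$ and $c>0$ such that
\[
\nu^x\{K_T\subset S_\beta\}\ge ce^{-\alpha T}\qquad\text{for all }T\ge0,\ |x|\le\pi/3 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal J=\{e^{ix}:|x|\le\pi/3\}$ and
\[
v(T)=\int_{-\pi/3}^{\pi/3}\nu^x\big\{K_T\subset\{\Re w>0\},\ e^{i\xi_T}\in\mathcal J\big\}\,dx .
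\]
We first show that $v(T)\ge ce^{-\alpha_0T}$ for large $T$.

Run chordal $SLE_\kappa$ in $\Half$ until the time $\tau$ at which it hits the unit circle. Let $p$ be its tip and $G_\tau$ the remaining domain. With positive probability $\arg p\in[\pi/4,3\pi/4]$. For $z\in G_\tau$, let $g^z:G_\tau\to\Disk$ send $z$ to $0$ with positive derivative, and put $e(z)=g^z(p)$. This is the direction of the gradient of $H_{G_\tau}(\cdot,p)$ at $z$. So the distortion theorem gives $|\nabla\arg e|\le C/\dist(z,\partial G_\tau)$.

Let $B\subset G_\tau$ be the disk of radius $\eps$ that is externally tangent to the unit circle at $p$. By Lemma \ref{refl}, for $z\in\partial B\setminus\{p\}$ the vector $e(z)$ makes an angle at most $\pi/2$ with the inner normal. Along the half of $\partial B$ away from the unit circle, the angle from $-p$ to that normal runs between $-\pi/2$ and $\pi/2$. Hence $e(z)=-p$ somewhere on this half. It follows that the event
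\[
A_z=\big\{|z|\ge1+\eps/2,\ \ |z-p|\le3\eps,\ \ |\arg(-e(z)/z)|\le\pi/4\big\}
\]
holds for a set of $z$ of area at least $c\,\eps^2$. By Fubini's theorem there is $\rho\in[1+\eps/2,1+3\eps]$ with
\begin{equation}\label{count}
\int_{\pi/5}^{4\pi/5}\Prob(A_{\rho e^{i\theta}})\,d\theta\ge c\,\eps .
\end{equation}

Write $Y_t=\Im g_t(z)$, $\Upsilon_t=Y_t/|g_t'(z)|$ and $S_t=\sin\arg(g_t(z)-U_t)$, as in \cite{LZ}. By \eqref{RN}, the density of $\Prob_{\Half,0,z}$ on $A_z$ is comparable to
\[
\Upsilon_\tau^{-\tilde h}\,(S_\tau^2/Y_\tau)^h .
\]
We have $\Upsilon_\tau\asymp\eps$. The Loewner equation gives $d\log\Upsilon_t=2S_t^2\,d\log Y_t$, so $Y_\tau\le C\eps^{1/2}$. Apply Lemma \ref{sep} with $I=[z,p]$ and $L$ the ray from $(1+5\eps)p$ to $\infty$. It gives $2S_\tau=|g^z(p)-g^z(\infty)|\ge c$. Therefore
\[
\Prob_{\Half,0,z}(A_z)\ge c\,\eps^{-\tilde h-h/2}\,\Prob(A_z).
\]

Map $\Half$ to $\Disk$ so that $z=\rho e^{i\theta}$ goes to $0$ and $\{|w|<\rho\}$ goes to the right half-disk. The starting point goes to $e^{\pm i(\theta-\pi/2)}$. On $A_z$ the hull lies in the right half-disk, the driving point has argument in $[-\pi/4,\pi/4]$, and the radial time is $\log(1/\eps)+O(1)$. With conditional probability at least $c$, the driving point then stays in $\mathcal J$ until time $T=\log(1/\eps)+C$. By Lemma \ref{sector} the hull stays in the right half-disk. Now \eqref{count} gives $v(T)\ge c\,\eps^{\alpha_0}$, as claimed.

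Define $v_\beta(T)$ like $v(T)$, with $S_\beta$ in place of the half-plane. Brownian motion started in $[-\pi/3,\pi/3]$ and killed on leaving $[-2\pi/5,2\pi/5]$ has, at time $1$, a density at least $c_0>0$ on $[-\pi/3,\pi/3]$. Alternate such unit intervals with blocks of length $T$. For $\beta\ge2\pi/5$, Lemma \ref{sector} gives
\[
\nu^x\{K_{n(T+1)}\subset S_\beta\}\ge(c_0v_\beta(T))^n .
\]
Choose $T$ with $c_0v(T)>e^{-\alpha(T+1)}$. Since $v_\beta(T)\uparrow v(T)$ as $\beta\uparrow\pi/2$, the same inequality holds for some $v_\beta(T)$.
\end{proof}

\begin{proposition}\label{up}
Let $6<\kappa<8$, and fix $(G,a)$ and a compact set $Q\subset G$. For $z\in Q$ and small $r$,
\[
\Prob_{G,a,z}\big\{\gamma\text{ hits }\overline B(z,2r)\text{ before }\{\Im w\ge\Im z-r/4\}\big\}\le Cr^{1-\tilde h-h/2}.
\]
\end{proposition}

\begin{proof}
Run the curve for one unit of radial time. Map the remaining domain to $\Disk$ by $g$, with $g(z)=0$ and $g'(z)>0$. The driving point has a bounded density on the circle, and $g^{-1}(w)=z+w/g'(z)+O(|w|^2)$ with $g'(z)\asymp1$. So there are deterministic constants $\rho<1/4$ and $M_1\ge2$, and a deterministic $\eps\asymp r$, with two properties. First, $g(\overline B(z,2r))\subset\overline B(0,M_1\eps)$. Second, $g^{-1}$ maps the closed disk
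\[
\Delta=\overline B(i(\rho-\eps),\rho)
\]
into $\{\Im w>\Im z-r/4\}$. It thus suffices to bound $\nu(A)$, where $\nu$ is radial $SLE_\kappa$ to $0$ from a uniform starting point, and $A$ is the event of hitting $\overline B(0,M_1\eps)$ before $\Delta$.

Let $\tau$ be the hitting time of $\Delta$, and let $A'=\{|\gamma(\tau)|\le2M_1\eps\}$. We claim that $\nu(A')\ge c\,\nu(A)$. On $A$, stop on hitting $\overline B(0,M_1\eps)$. The hyperbolic geodesic $I$ from $0$ to the tip lies in this disk, by convexity. Apply Lemma \ref{sep} with $L=\Delta\setminus B(0,2M_1\eps)$. After uniformizing, $L$ is at distance at least $c$ from the radius that ends at the driving point, and $B(0,\eps)$ covers a disk $B(0,c)$. With probability at least $c$, the driving function moves so little over a bounded time that the curve reaches $B(0,c)$ inside a thin sector about this radius (Lemma \ref{sector}). The curve then hits $\Delta$ before $L$, which proves the claim.

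Let $z'$ be the hyperbolic center of $\Delta$ in $\Disk$. Let $\nu'$ be radial $SLE_\kappa$ to $z'$, with the starting point distributed by harmonic measure from $z'$. By rotational symmetry about $z'$, we have $\nu'(A')\le C\eps$. By \eqref{RN}, on $A'$ at time $\tau$,
\[
\frac{d\nu}{d\nu'}\asymp\eps^{-\tilde h}\left[\frac{H(z',p)}{H(0,p)}\right]^{-h}
=\eps^{-\tilde h}\left[\frac{1-|g_\tau(z')|^2}{|e^{i\xi_\tau}-g_\tau(z')|^2}\right]^{-h},
\]
where $H$ is the kernel of the remaining domain and $p=\gamma(\tau)$. The Beurling estimate gives $1-|g_\tau(z')|\le C\eps^{1/2}$. Lemma \ref{sep}, with $I=[0,p]$ and $L=[3M_1\eps i,z']$, bounds the denominator below. Since $-h>0$, the density is at most $C\eps^{-\tilde h-h/2}$.
\end{proof}

\subsection{The corresponding SDE}

We now estimate the factors in Proposition \ref{corr2}. Put
\[
\varsigma=\tfrac12\sqrt{\kappa^2-6\kappa+16},\qquad
p=\frac{\kappa-4+\varsigma}{2\kappa},\qquad \Lambda=-\frac\cc4-\kappa p .
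\]
A calculation gives
\begin{equation}\label{alg}
\frac\kappa2\,p(p-1)+2p=\frac{\cc}{16},\qquad 2h-\Lambda=2-s_\kappa\quad(\kappa\le8/3).
\end{equation}

\begin{proposition}\label{sde}
Let $\kappa\le8/3$ and $\eta>0$. There are $\beta<\pi/2$ and $c>0$ such that, for $b$ near $i$ and $\gamma^2$ stopped at $\overline B(0,\eps)$,
\[
\E_{\mathbb Q_2}\big[e^{-\frac\cc4m^*(\gamma^2)};\ \gamma^2\subset V_\beta\big]\ge c\,\eps^{-\Lambda/2+\eta}.
\]
\end{proposition}

\begin{proof}
Map $D^2$ to $\Half$ by $w\mapsto-(w+1/w)/2$. The curve becomes chordal $SLE_\kappa$ to $\infty$, started from some $U_0\in[-1/2,1/2]$. Let
\[
A_t=g_t(-1),\qquad B_t=g_t(1),\qquad L_t=B_t-A_t,\qquad X_t=(U_t-A_t)/L_t .
\]
Use the clock $du=dt/[(U_t-A_t)(B_t-U_t)]$. Then $L=2e^{2u}$, and It\^o's formula gives
\begin{equation}\label{jac}
dX=2(1-2X)\,du+\sqrt{\kappa X(1-X)}\,dW_u ,
\end{equation}
where $W$ is a standard Brownian motion. By reflection, the disk minus the curve and its conjugate is mapped onto $\widehat{\mathbb C}\setminus[A_t,B_t]$, with $\ell$ going to the rest of the real line. Its conformal radius at $0$ is $e^{-2u}$. So the stopping time $u_\eps$ satisfies $\eps\le e^{-2u_\eps}\le4\eps$.

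The slit sphere is uniformized by $\psi(w)=\sqrt{(w-A_t)/(B_t-w)}$. By \eqref{schw} and the chain rule for Schwarzian derivatives, each of the two symmetric tips adds loops that meet $\ell$ at the rate
\[
\tfrac13\mathcal S\psi(U_t)=\frac18\left(\frac1{U_t-A_t}+\frac1{B_t-U_t}\right)^2 .
\]
The rates are continuous in the two growth times, so they add. Thus
\[
m^*(\gamma^2)=\frac14\int_0^{u_\eps}\frac{du}{X(1-X)} .
\]
By \eqref{alg} and \eqref{jac},
\[
N_u=[X_u(1-X_u)]^p\exp\Big\{-\frac\cc{16}\int_0^u\frac{du'}{X(1-X)}-\Lambda u\Big\}
\]
is a local martingale. Weighting by it changes the drift in \eqref{jac} to $\frac12(\kappa+\varsigma)(1-2X)$. The weighted diffusion does not reach $0$ or $1$, and it is recurrent.

Choose $\delta>0$ so that, from any point of $[1/4,3/4]$, the weighted process has probability at least $e^{-2\eta}$ of staying in $[\delta,1-\delta]$ until its first visit to $[1/4,3/4]$ after time $1$. It then stays in $[\delta,1-\delta]$ up to time $u_\eps$ with probability at least $c\,\eps^\eta$. Girsanov's theorem gives the stated bound with the event $\{\gamma^2\subset V_\beta\}$ replaced by this confinement.

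It remains to see that confinement keeps the curve in a cone. For $w\in\Half$ put $\omega=(g_t(w)-B_t)/L_t$. Then $g_t(w)-U_t=L_t(\omega+1-X)$ and
\[
\partial_u\log\omega=-2-\frac{2X}{\omega+1-X}.
\]
While $\Re\omega\ge0$ or $|\omega|\le\delta/2$, the point $w$ is not hit and $\partial_u\log|\omega|\le-2$. So points with $|w-1|\le\delta$ are never hit. While $\Re\omega\ge0$ we also have
\[
\partial_u\log\arg\omega\le\frac{2|\omega|}{|\omega|^2+\delta^2},
\]
and the integral of the right side is at most $\int_0^\infty(x^2+\delta^2)^{-1}dx=\pi/(2\delta)$. So points with $\arg(w-1)\le e^{-\pi/(2\delta)}$ are never hit either. The symmetric statements hold at $-1$. The preimages of these four sets cover $D^2\setminus V_\beta$ for some $\beta<\pi/2$.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{S3}

\subsection{The one-point bounds}

\begin{proof}[Proof of (i)]
Let $G=\Disk$, with $a$ near $-i$ and $b$ near $i$, and stop the strands at $\overline B(0,\eps)$. For some $\beta<\pi/2$ we have
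\begin{equation}\label{first}
\Prob\{\gamma^1\subset-V_\beta,\ \gamma^2\subset V_\beta,\ B(0,\eps)\subset G_{12}\}\ge c\,\eps^{2-s}.
\end{equation}
For $\kappa\le8/3$ this follows from Propositions \ref{corr2} and \ref{sde} and from \eqref{alg}. For $8/3<\kappa<6$, note that strands in opposite cones are $(\cos\beta)$-separated, and that a radial curve hits $\overline B(0,\eps)$ by time $\log(1/\eps)$. So \eqref{first} follows from Propositions \ref{corr} and \ref{low}, since $2\tilde h+2\alpha_0=2-h$.

On the event in \eqref{first}, the tips are joined through $B(0,\eps)$. By Proposition \ref{D}, the middle piece stays in $B(0,2M\eps)$ with conditional probability at least $1/2$. The automorphism $\phi_z(w)=(w+z)/(1+\bar zw)$ satisfies
\[
\phi_z(w)-z=\frac{w(1-|z|^2)}{1+\bar zw}.
\]
For small $|z|$ it therefore widens the cones only slightly, and it moves $\pm i$ only slightly. Hence, for $SLE_\kappa$ from $-i$ to $i$ and all $z$ in a fixed disk about $0$, with probability at least $c\,\eps^{2-s}$ the whole curve splits into a part in $z-V_{\beta'}^{C\eps}$ and a part in $z+V_{\beta'}^{C\eps}$, for some $\beta'<\pi/2$. Scaling by $3$ and integrating over $z$ proves (i).
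\end{proof}

\begin{proof}[Proof of (iii)]
Use Proposition \ref{corr} with $z_1=z+ir/2$ and $z_2=z-ir/2$. On $F(z,r,\delta)$, the strand $\gamma^1$ hits $\overline B(z_1,2r)$ before $\{\Im w\ge\Im z_1-r/4\}$. The reflected statement holds for $\gamma^2$. Proposition \ref{up} gives
\[
\Prob[F(z,r,\delta)]\le Cr^{2\tilde h}\,r^{2(1-\tilde h-h/2)}=Cr^{2-h}.\qedhere
\]
\end{proof}

\subsection{Remainder of proof}

We prove (ii). Let $\rho=\delta/K$, where $K=K(\beta,M)$ is large, and assume $\eps\le\rho\cos\beta$. Cover $B(0,1)$ by the disks $B(x,\rho)$ with $x$ in a grid of mesh $\rho$. Fix grid points $x,y$ with $\delta/2\le|x-y|\le3\delta$ and $\Im x\le\Im y$. Each $x$ has boundedly many such $y$. Suppose that $E(z;\eps,1)$ and $E(w;\eps,1)$ both hold, with $z\in B(x,\rho)$ and $w\in B(y,\rho)$, and let $t_z,t_w$ be splitting times.

\emph{Order of the visits.} If $t_z<t_w$, then $\gamma(t_w)\in z+V^\eps$, so $y-x$ is within $4\rho$ of $V$. For large $K$ this gives
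\[
\Im y-\Im x\ge20M\rho .
\]
The opposite order would give $\Im x>\Im y$, so $t_z<t_w$. Before $t_z$, the part of the curve in $\overline B(z,1)$ has height at most $\Im x+2\rho$. After $t_w$, the part in $\overline B(w,1)$ has height at least $\Im y-2\rho$. Hence
\begin{equation}\label{order}
\gamma\text{ avoids }\overline B(y,3\rho)\text{ up to }t_z,\qquad
\gamma\text{ avoids }\overline B(x,4M\rho)\text{ after }t_w .
\end{equation}

\emph{The outer event.} Stop the strands at $\overline B(x,4\delta)$. Let $O_x$ be the event that $B(x,4\delta)$ lies in the remaining domain and that, from their first visits to $\overline B(x,3/4)$ on, $\gamma^1$ stays in $x-V^\delta$ and $\gamma^2$ stays in $x+V^\delta$. The event $E(z;\eps,1)$ implies $O_x$.

Given the strands, on $O_x$, Proposition \ref{D} keeps the middle piece in $B(x,5M\delta)$ with probability at least $1/2$. In that case $E(z';C\delta,1/2)$ holds for every $z'\in B(x,\rho)$. Thus $\Prob(O_x)\le2\,\Prob[E(z';C\delta,1/2)]$ for all such $z'$. Integrating over $z'$ and using \eqref{scale}, we obtain
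\begin{equation}\label{outer}
\sum_x\rho^2\,\Prob(O_x)\le Cq(C\delta).
\end{equation}

\emph{The inner events.} Condition on strands that satisfy $O_x$. Let $\gamma'$ be the middle piece, $\Prob'$ its law, and $T$ its hitting time of $\overline B(y,3\rho)$. Let $A_z$ be the event, determined by $\gamma'[0,T]$, that
\begin{itemize}
\item $T<\infty$ and the curve $\gamma'[0,T]$ satisfies $E(z;\eps,\rho)$;
\item $\gamma'(T)$ is joined to the target by a crosscut of the remaining domain that avoids $\overline B(x,2M\rho)$.
\end{itemize}
The event $E(z;\eps,1)\cap E(w;\eps,1)$ implies $A_z$. The first condition follows from \eqref{order}. For the second, go through $B(y,3\rho)$ to $\gamma(t_w)$, then follow the rest of $\gamma'$, pushed slightly off the boundary. The same event also implies that $B(y,3\rho)$ lies in the domain remaining at time $T$, and that the curve after $T$ satisfies $E(w;\eps,\rho)$. By \eqref{scale}, the conditional expected area of such $w\in B(y,\rho)$ is at most $\rho^2q(\eps/\rho)$.

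On $A_z$, apply Proposition \ref{D} at time $T$ to the annulus about $x$ with radii $2\rho$ and $2M\rho$. With conditional probability at least $1/2$ the curve never returns to $\overline B(x,2\rho)$, and then all of $\gamma'$ satisfies $E(z;\eps,\rho)$. So $\Prob'(A_z)\le2\,\Prob'[E(z;\eps,\rho)]$, and \eqref{scale} gives
\[
\int_{B(x,\rho)}\Prob'(A_z)\,dA(z)\le2\rho^2q(\eps/\rho).
\]
Combining these bounds,
\[
\int_{B(x,\rho)}\int_{B(y,\rho)}\Prob[E(z;\eps,1)\cap E(w;\eps,1)]\,dA(w)\,dA(z)
\le2\,\Prob(O_x)\,\rho^4\,q(\eps/\rho)^2 .
\]
Summing over $x$ and $y$ and using \eqref{outer} proves (ii).\qed

\end{document}
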